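\documentclass[reqno,12pt]{article}
\usepackage{amsmath,amssymb,a4wide}
\numberwithin{equation}{section}
\newtheorem{prop}{Proposition}
\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newcommand{\e}{\varepsilon}
\newcommand{\om}{\omega}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\HH}{\mathcal H}
\newcommand{\LL}{\mathcal L}

\begin{document}

\begin{center}
{\bf\Large On the Loschmidt echo for the hard-sphere gas}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace{1cm}
\noindent
{\bf Abstract.} A gas of hard spheres of diameter $\e$ evolves for a time $T$, then its velocities are inverted with random errors of size $\delta$. We prove that, for $\e^{k+1}\ll\delta\ll\e^k$, the subsequent motion is governed in the Boltzmann-Grad limit by a closed system of $k+1$ kinetic equations. This holds for short times with general data, and for all times for a coloured gas in mechanical equilibrium. In the latter case and for large $k$, the initial state is recovered if $T<k/w$ and completely lost if $T>k/w$, where $w$ is an explicit constant.

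\section{Introduction}

The reversibility of the hard-sphere flow underlies the oldest objection to kinetic theory \cite{Th,Lo}: after an inversion of all the velocities a gas retraces its steps, and its entropy decreases. We study what remains of this motion when the inversion is imperfect. Take about $\e^{-2}$ spheres of diameter $\e$ in the torus $\T^3$, so that the mean free time stays of order one as $\e\to0$. Let them evolve for a time $T$ from a chaotic state, and then change the velocities according to
\begin{equation}\label{inv}
v_i\ \longrightarrow\ -\big(\sqrt{1-\delta^2}\,v_i+\delta\,\xi_i\big)\;,
\end{equation}
where the $\xi_i$ are independent standard Gaussian vectors. After that the deterministic motion is resumed. We call $[0,T]$ the \emph{first stage} and $[T,2T]$ the \emph{second stage}.

By Lanford's theorem \cite{La}, at least for small $T$, the first stage is described by the Boltzmann equation
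\begin{equation}\label{BE}
Df=\big\la [f]'-[f]\big\ra\;.
\end{equation}
Here $D$ is the time derivative plus $v\cdot\nabla_x$, and we use the abbreviations
$$
\la G\ra=\int_{\R^3\times S^2}dv_*\,d\om\,\big((v-v_*)\cdot\om\big)_+\,G\;,\qquad
[\phi]=\phi\,\phi_*\;,\qquad [\phi]'=\phi'\phi'_*\;.
$$
The symbols $\phi,\phi_*,\phi',\phi'_*$ stand for the values of $\phi(x,\cdot)$ at $v$, $v_*$ and
\begin{equation}\label{coll}
v'=v-\om\,\big(\om\cdot(v-v_*)\big)\;,\qquad v'_*=v_*+\om\,\big(\om\cdot(v-v_*)\big)\;.
\end{equation}
If $\delta=0$, the distribution at time $T+s$ converges to the perfect echo
$$
r(s,x,v)=f(T-s,x,-v)\;,\qquad Dr=-\big\la [r]'-[r]\big\ra\;.
$$

Which kinetic equation, if any, holds in the second stage when $\delta>0$? Thomson already expected the reversed motion to be fragile; see the reviews \cite{Le,GPSZ}. The simulations of Orban and Bellemans \cite{OB} show that the gas starts to go back, and that it gives up the earlier the larger the errors are. The accepted explanation, due to Krylov \cite{Kr}, is that each collision multiplies an error by $\e^{-1}$. To our knowledge, rigorous results cover only the two extreme situations. One is the exact inversion. The other is that of data which factorize up to very small neighbourhoods of the post-collisional configurations, and then \eqref{BE} holds \cite{BLLS,De,BGSS}. The long-time derivation of Deng, Hani and Ma \cite{DHM} also starts from essentially independent particles.

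In this paper we answer the question for
\begin{equation}\label{window}
\e^{k+1}\ll\delta\ll\e^{k}\;,\qquad k=0,1,2,\dots
\end{equation}
We show (Theorem \ref{thm1}) that the distribution at time $T+s$ converges to the solution $F$ of
\begin{align}
DF&=\big\la [F]'-[F]\big\ra-\big\la\big([u]'+[u]\big)\big([r]'-[r]\big)\big\ra\;,\label{EF}\\
Du_n&=\big\la r_*\,[u_{n-1}]'\big\ra-u_n\,\big\la r_*+h_*\big\ra\;,\qquad n=0,\dots,k-1\;,\label{Eu}
\end{align}
with $F(0)=r(0)$ and $u_n(0)=1$. Here $u_n=0$ for $n<0$, and
$$
u=u_{k-1}\;,\qquad h=F-u\,r\;.
$$
One may think of $u_n$ as the probability that a particle is still retracing its path, with an error amplified at most $n$ times, and of $h$ as the density of the other particles. For $k=0$, \eqref{EF} is the Boltzmann equation. For $k\geq1$ its right hand side at $s=0$ is the Boltzmann operator with the opposite sign. Nevertheless no finite $k$ gives a perfect echo (Corollary \ref{cor1}).

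The convergence is proved for small $T$ with general data, and for \emph{every} $T$ when the gas is in equilibrium and a pattern of colours is painted on it at time zero. In the second situation we can ask how long an evolution can be undone. We find a sharp threshold (Theorem \ref{thm2}). As $k\to\infty$, the pattern reappears at time $2T$ if $T\leq\theta k/w$ with $\theta<1$, and the colours stay perfectly mixed if $T\geq\theta k/w$ with $\theta>1$. Thus the echo has lifetime
$$
\frac{\log(1/\delta)}{w\,\log(1/\e)}\;.
$$
The constant $w$ is the front speed of the \emph{clock model}, introduced by van Zon, van Beijeren and Dellago \cite{ZBD,ZB} in their heuristic computation of the largest Lyapunov exponent. The rule by which we count amplifications is theirs. Our equations contain in addition the term $u_n\la h_*\ra$, due to the hits by particles which have already gone astray. We prove that this term does not move the threshold.

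The proof uses the tree expansion of the BBGKY hierarchy over the whole interval $[0,2T]$, iterated in time as in \cite{BLLS}. The novelty is in the recollisions. They are usually negligible, whereas here certain recollisions occur with full measure, and they have to be identified and resummed. We do not treat the borderline sizes $\delta\approx\e^k$, nor long times for a general nonlinear flow, where the pointwise bounds we need are not available.

Section \ref{sec2} recalls the expansion and constructs the solution of \eqref{EF}-\eqref{Eu}. The Boltzmann-Grad limit is performed in Section \ref{sec3}. The last section is devoted to the lifetime of the echo.

\section{Expansions and limit equations}\label{sec2}

We first describe the system and collect the known facts about its correlation functions (Section \ref{sec21}). In Section \ref{sec22} the backward flow is continued through the inversion. Section \ref{sec23} deals with the limit equations.

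\subsection{The system}\label{sec21}

Each sphere carries a colour $a$, chosen in a finite set, which does not affect the motion. We write $z=(x,v,a)$. Integrals over $z$ or $v_*$ include a sum over the colour, and in collision terms $v'$ goes with $a$ and $v'_*$ with $a_*$. Let $M$ be the standard Maxwellian and $m_\beta(v)=e^{-\beta|v|^2/2}$.

The initial configuration is a Poisson process of intensity $\e^{-2}f_0$, conditioned on all distances being larger than $\e$. The function $f_0\geq0$ is continuous, and we work in one of the following two cases.
\begin{itemize}
\item[(A)] $f_0\leq C_0m_{\beta_0}$ with $\beta_0\le 1$, and $T\leq T_0$, where $T_0>0$ depends only on $C_0$, $\beta_0$ and the number of colours.
\item[(B)] $\sum_af_0(x,v,a)=M(v)$, and $T$ is arbitrary.
\end{itemize}
In both cases \eqref{BE} has a solution on $[0,T]$ with $0\leq f\leq Cm_\beta$ for some $C,\beta>0$. In case (B), $\sum_af=M$ and each colour obeys the linear Boltzmann equation. All kinetic equations are understood in integral form along characteristics.

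The rescaled correlation functions $f^\e_n$ are defined by
$$
\mathbb E\sum_{i_1,\dots,i_n\ {\rm distinct}}\phi\big(z_{i_1}(t),\dots,z_{i_n}(t)\big)=\e^{-2n}\int f^\e_n(t)\,\phi\;.
$$
At time zero and for non-overlapping spheres, $f_n^\e$ is $f_0^{\otimes n}$ times the probability that no particle lies within distance $\e$ of the $n$ given points. Hence
\begin{equation}\label{init}
(1-Cn\e)\,f_0^{\otimes n}\leq f_n^\e(0)\leq f_0^{\otimes n}\;.
\end{equation}

If $t$ and $t+\tau$ belong to the same stage then, for almost every $Z=(z_1,\dots,z_n)$,
\begin{equation}\label{tree}
f_n^\e(t+\tau,Z)=\sum_{m\geq0}\int d\Lambda_m\ \prod_{j=1}^m b_j\ f^\e_{n+m}\big(t,Z^\e\big)\;.
\end{equation}
The configuration $Z^\e$ is obtained by running the hard-sphere flow backwards from $Z$, with $m$ \emph{creations} at times $t+\tau>t_1>\dots>t_m>t$. At time $t_j$ one selects a \emph{parent}, with position $x$ and velocity $v$. A \emph{child} of colour $a_j$ and velocity $\hat v_j$ is added at $x+\e\om_j$, and
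$$
b_j=\om_j\cdot(\hat v_j-v)\;.
$$
If $b_j>0$ (\emph{gain}) the pair is immediately scattered by \eqref{coll}. If $b_j<0$ (\emph{loss}) the velocities are unchanged. A creation producing an overlap is forbidden and contributes zero. The measure $d\Lambda_m$ is the sum over parents and colours times the Lebesgue measure in $(t_j,\om_j,\hat v_j)$.

Formula \eqref{tree} goes back to \cite{La}; see \cite{BGSS} for the torus and \cite[Corollary 1]{PS} for a proof with merely integrable densities. The map from $(Z,(t_j,\om_j,\hat v_j)_j)$ to $Z^\e$ has Jacobian $\e^{2m}\prod|b_j|$ in modulus \cite[Section 2.3]{PS}. In particular, the preimage of a null set is null.

We shall use Lanford's estimate \cite{La,CIP}: for all $C,\beta>0$ there is $C_1$ such that
\begin{equation}\label{lanf}
\int d\Lambda_m\prod_{j=1}^m|b_j|\ C^{n+m}\,m_\beta^{\otimes(n+m)}(Z^\e)\leq C_1^n\,(C_1\tau)^m\,m_{\beta/2}^{\otimes n}(Z)\;.
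\end{equation}
Its proof uses only conservation of energy. It therefore applies also to the point-particle flows introduced below.

Finally, with $\rho=\sqrt{1-\delta^2}$ and $Z=(X,V)$ (colours omitted), the inversion \eqref{inv} acts as
\begin{equation}\label{jump}
f_n^\e(T^+,X,V)=\rho^{-3n}\int d\Xi\ M^{\otimes n}(\Xi)\ f_n^\e\big(T^-,X,-\rho^{-1}(V+\delta\,\Xi)\big)\;.
\end{equation}

\begin{prop}\label{prop1}
In cases (A) and (B) there are $C,\beta>0$ such that
\begin{equation}\label{apriori}
f^\e_n(t)\leq C^n\,m_\beta^{\otimes n}\qquad\text{for all } n,\ \e\text{ and } t\in[0,2T]\;.
\end{equation}
\end{prop}

In case (A), \eqref{init}, \eqref{tree} and \eqref{lanf} give the bound in the first stage. For $\beta\leq1$, \eqref{jump} preserves it up to a change of $C$. A second use of \eqref{lanf} covers the second stage. In case (B), the law of the uncoloured gas is a Gibbs measure, which is invariant under the flow and under \eqref{inv}. Thus $f_n^\e(t)\leq M^{\otimes n}$.

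\subsection{Histories}\label{sec22}

Fix $s_0\in(0,T]$ and a configuration of \emph{roots} at time $T+s_0$. Applying \eqref{tree} on consecutive intervals, and \eqref{jump} at time $T$, we follow a backward flow down to any time $t$. We call it the \emph{$\e$-flow}. Its parameters are the roots, the data of the creations and, if $t<T$, one vector $\xi_i$ for each particle present at time $T$. They form a \emph{history} $\HH$ stopped at $t$. We write $Z^\e(\HH)$ for the final configuration.

``Almost every history'' refers to the Lebesgue measure on the continuous parameters, for each choice of the discrete ones. By the remark after \eqref{tree}, a statement which holds for almost every configuration holds at $Z^\e(\HH)$ for almost every $\HH$.

We use the variable $s=|t-T|$ in both stages, and \emph{we change the sign of all velocities in the first stage}. The second stage is then constructed with $s$ decreasing from $s_0$ to $0$. In the first stage the same particles start at $s=0$ from the same positions, with velocities $v_i+\delta\xi_i+O(\delta^2)$. They move by the hard-sphere flow with $s$ increasing, so they attempt to run again through the second stage.

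Setting $\e=0$ in the second stage, and ignoring any collision other than a creation, we obtain a forest of straight segments in $[0,s_0]\times\T^3$. We call it the \emph{track}, and we call its creations \emph{nodes}. Let $I(s)$ consist of the roots and of the children of the nodes later than $s$. For $i\in I(s)$, let $\zeta_i(s)$ be the state of $i$ on the track.

As $s$ increases, the parent and the child of a node arrive at it with incoming velocities, and the track of the child ends there. At a gain node, the track of the parent continues with the velocity produced by their collision. At a loss node it continues straight.

\subsection{The limit equations}\label{sec23}

From $Dr=-\la[r]'-[r]\ra$ and \eqref{Eu} we get
$$
D(ur)=\la[r]\,[u_{k-2}]'\ra-ur\la h_*\ra-u\la[r]'\ra\;.
$$
Since $[F]-[ur]=hF_*+ur\,h_*$, Eq.\,\eqref{EF} is equivalent to
\begin{equation}\label{Eh}
Dh+h\la F_*\ra=\big\la[F]'-[ur]'\big\ra+u\,\big\la(1-u_*)[r]'\big\ra+\big\la[r]\big([u]'-[u_{k-2}]'\big)\big\ra\;,
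\end{equation}
with $F=h+ur$ and $h(0)=(1-u(0))\,r(0)$.

\begin{prop}\label{prop2}
In cases (A) and (B), and for every $k$, the system \eqref{EF}-\eqref{Eu} has a solution on $[0,T]$ such that, for some $C,\beta>0$,
$$
0\leq u_0\leq\dots\leq u_{k-1}\leq1\;,\qquad 0\leq h\leq Cm_\beta\;.
$$
In case (B) the functions $u_n$ depend only on $(s,v)$ and $k$, they are nonincreasing in $s$, and $\sum_ah=(1-u)M$.
\end{prop}

Consider case (A), with $r\leq Cm_{\beta_1}$. In \eqref{Eu} and \eqref{Eh}, replace $h$ by its positive part and each $u_n$ by its projection on $[0,1]$. Leave unchanged only the derivatives and the unknowns multiplying $\la r_*+h_*\ra$ and $\la F_*\ra$. Take as unknown $Y=(h,m_{\beta_1}u_0,\dots,m_{\beta_1}u_{k-1})$, with norm
$$
\|Y\|=\sup\,|Y|/m_{\beta(s)}\;,\qquad\beta(s)=\beta_1\Big(1-\frac s{2T}\Big)\;.
$$
Recall that $[m_\beta]'=[m_\beta]$. On a bounded set, the difference of the collision terms for $Y$ and $\tilde Y$ is then at most $C\|Y-\tilde Y\|(1+|v|)\,m_{\beta(s)}$. Moreover
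$$
\int_0^s ds'\,(1+|v|)\,m_{\beta(s')}\leq CT\,m_{\beta(s)}\;.
$$
The contraction principle gives a solution for $T\leq T_0$, with $T_0$ independent of $k$. The linear equation for $u_n$ along a characteristic shows, by induction on $n$, that $0\leq u_{n-1}\leq u_n\leq1$. The right hand side of \eqref{Eh} is then nonnegative, so $h\geq0$. Hence the truncations have no effect.

In case (B) we look for a solution with $\sum_aF=M$. For the rest of this subsection $\la\cdot\ra$ contains no sum over colours, and $\nu=\la M_*\ra$. Eq.\,\eqref{Eu} becomes
\begin{equation}\label{Equ}
\partial_su_n+2\nu u_n=\big\la M_*\big([u_{n-1}]'+u_n\,u_*\big)\big\ra\;.
\end{equation}
Write it as $u_n(s)=\int_0^\infty ds'\,e^{-2\nu s'}G_n(s-s')$, where $G_n$ is the right hand side of \eqref{Equ}, extended by $2\nu$ to negative times. This map is order preserving. It also preserves the bounds $0\le u_n\le1$ and the monotonicity in $n$ and in $s$. Iterating it from $u_n\equiv1$, we obtain a decreasing sequence which converges to a solution.

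For each colour, \eqref{Eh} is now the linear equation
\begin{equation}\label{Elin}
\partial_sh=\LL h+S[r]\;,\qquad \LL h=-v\cdot\nabla_xh+\la h'M'_*-hM_*\ra\;,
\end{equation}
$$
S[r]=\big\la u'(1-u'_*)\,r'M'_*\big\ra+u\,\big\la(1-u_*)\,r'M'_*\big\ra+r\,\big\la M_*\big([u]'-[u_{k-2}]'\big)\big\ra\;.
$$
The operator $S$ is linear and positive. Let $h$ be the minimal nonnegative solution, given by the Duhamel series. Its sum over the colours is the minimal solution with $r$ replaced by $M$.

That equation is also solved by $(1-u)M$, because $F=M$ solves \eqref{EF} when $r=M$. The difference of the two solutions lies between $0$ and $M$ and solves the linear Boltzmann equation with zero datum. It vanishes, since the associated jump process does not explode. Proposition \ref{prop2} follows.

\section{The Boltzmann-Grad limit of the reversed motion}\label{sec3}

We fix $k$ and a sequence $\e\to0$, with $\delta$ as in \eqref{window}. We first find the limit of the $\e$-flow, and then the limit of the correlation functions along it.

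\subsection{Recollisions}

The \emph{limit flow} of a history is the track in the second stage. In the first stage it is a motion of point particles, each of which is either \emph{coherent}, with a \emph{depth} in $\{0,\dots,k-1\}$, or \emph{incoherent}. A coherent particle $i$ is in the state $\zeta_i(s)$. At $s=0$ all particles are coherent with depth $0$ (incoherent if $k=0$). They move freely, subject to the following rules.
\begin{description}
\item[Rule 1] A particle created in the first stage is incoherent. After a gain its parent is scattered and incoherent. After a loss the parent is unaffected.
\item[Rule 2] If the parent and the child of a node are both coherent when $s$ reaches it, they collide with the impact vector of the node. The child becomes incoherent. Let $d$ be the larger of the two depths. If the node is a gain and $d+1\leq k-1$, the parent stays coherent with depth $d+1$. Otherwise it becomes incoherent.
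\item[Rule 3] If they are not both coherent, no collision occurs. Afterwards the child is incoherent. The parent is incoherent if the node is a gain, and is unaffected if it is a loss.
\item[Rule 4] After $s_0$ all particles are incoherent.
\end{description}
The limit flow does not depend on the vectors $\xi_i$.

\begin{prop}\label{prop3}
Fix the time at which histories are stopped. For almost every history and $\e$ small enough, no creation is forbidden, and the only collisions of the $\e$-flow besides the gain creations are those of Rule 2. The configuration $Z^\e(\HH)$ and the weights $b_j$ converge to those of the limit flow, whose final positions are distinct.
\end{prop}

The proof has two parts. The first locates the points where particles can meet, and the second decides whether they collide there.

\medskip\noindent
{\bf Meeting points.} We associate with the history a finite family of straight lines in $[0,T]\times\T^3$, parametrized by $s$. Each root gives one line. A creation, in either stage, takes place on a line of the family, that of the parent, with velocity $v$. We add three \emph{new lines} through the creation point. Their velocities are $\hat v$ and the two velocities $v',\hat v'$ obtained from $(v,\hat v,\om)$ by \eqref{coll}. All particles of the limit flow move along lines of this family.

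Each of the three new velocities, and each difference of two of the four velocities, lies in a given null set only for a null set of $(\om,\hat v)$. On the other hand, the velocities leading from a given point to a given line at another time form a countable union of curves. Consider the creations in the order in which they are made, and apply Fubini's theorem. We find that, for almost every history, two lines meet only at a creation point, and that only the four lines of that creation pass through it. We may also assume that all $b_j\neq0$, and that the values of $s$ at the creations are distinct from each other and from the final one.

In the second stage two particles therefore meet only when one of them is created. For small $\e$, the $\e$-flow has there the same velocities as the track, and positions shifted by $O(\e)$. We call it the \emph{$\e$-track}.

In the first stage, some incoherent particles still follow the track. Let us assign depth $k$ to the parent in Rule 2 when the node is a gain and $d+1=k$, and to all the initial particles when $k=0$. Such a particle keeps this depth until it undergoes a gain creation, reaches a gain node, or reaches the end of its own track. We say that a particle is \emph{on the track} if it is coherent or has depth $k$.

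Before $s_0$, a particle which leaves the track at a node does so along a new line of that node. The other nodes on this line were made afterwards, so they have smaller $s$. The new lines of a first-stage creation contain no node at all. Hence a particle which is not on the track never passes through a node. By inspection of the rules, different particles always occupy different lines.

It follows that two particles can meet in only two ways. Either they are the parent and the child at a first-stage creation, after which they separate. Or they are the parent and the child at a node, both on the track.

\medskip\noindent
{\bf Growth of the errors.} Take a particle on the track, with depth $d\leq k$. We claim that its deviation from the $\e$-track is
\begin{equation}\label{dev}
\Delta v=\delta\e^{-d}\big(e+o(1)\big)\;,\qquad\Delta x=\delta\e^{-d}\big((s-\bar s)\,e+o(1)\big)\;.
\end{equation}
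Here $e$ is a linear function, not identically zero, of the vectors $\xi_l$ of the particles whose tracks have merged with its own, itself included. For $d=0$, $\bar s=0$ and $e$ is the particle's own $\xi_i$. For $d\geq1$, $\bar s$ is the node at which the depth was acquired, and $e$ is orthogonal to the outgoing relative velocity $\bar g$ of that node.

We argue by induction on the nodes. Suppose that the parent $p$ and the child $c$ reach a node $s_j$, both on the track. Let $\om$ be the impact vector and $g$ the velocity of $c$ relative to $p$ on the track, so that $\om\cdot g<0$. Let $d$ be the larger depth and $\eta=\delta\e^{-d}$. If the two spheres moved freely, their relative velocity would be $g+O(\eta)$, and their relative position at $s_j$ would be
$$
\e\om+\eta\,\big(Y+o(1)\big)\;,\qquad
Y=\mathbf 1_{d_c=d}\,(s_j-\bar s_c)\,e_c-\mathbf 1_{d_p=d}\,(s_j-\bar s_p)\,e_p\;.
$$

For almost every history, $Y$ is not parallel to $g$. Indeed $e_c$ and $e_p$ depend on disjoint sets of vectors $\xi_l$. So it is enough to see that neither of these linear maps takes all its values in $\R g$. For depth $0$ this is clear. For positive depth, the map is nonzero with values in $\bar g^\perp$. Now $\bar g=\hat v_l-v$, where $\hat v_l$ is the velocity parameter of a node $s_l<s_j$, and neither $v$ nor $g$ depends on $\hat v_l$. Thus $g\cdot\bar g\neq0$ almost everywhere, and $\R g\cap\bar g^\perp=\{0\}$.

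If $d=k$, then $\e\ll\eta\ll1$ by \eqref{window}. The centres pass at distance $\eta\,({\rm dist}(Y,\R g)+o(1))\gg\e$. There is no collision, in agreement with Rule 3.

If $d\leq k-1$, then $\eta\ll\e$. The spheres collide at time $s_j+O(\eta)$, with impact vector
$$
\om+\frac\eta\e\big(Y^\flat+o(1)\big)\;,\qquad Y^\flat=Y-\frac{\om\cdot Y}{\om\cdot g}\,g\;.
$$
By \eqref{coll}, the outgoing velocities differ from those of Rule 2 by $\pm(\eta/\e)(e+o(1))$, where
$$
e=(\om\cdot g)\,Y^\flat+(Y^\flat\cdot g)\,\om\;.
$$
The position errors at that moment are still $O(\eta)$. Since $Y^\flat\perp\om$, the vector $e$ vanishes only if $Y^\flat=0$, that is, if $Y$ is parallel to $g$. A direct computation gives $e\cdot(g-2\om(\om\cdot g))=0$. At a gain node this is \eqref{dev} for the parent, with depth $d+1$. A loss creation in the first stage does not alter the motion of the parent, so the claim is proved.

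All the errors just computed are $o(1)$, and they remain so through free flights and creations. By induction over the finitely many events, the $\e$-flow stays within $o(1)$ of the limit flow. Away from the meeting points the distances in the limit flow are positive, so no other contact occurs. This proves Proposition \ref{prop3}.

\subsection{Resummation}

Let $(F,u_0,\dots,u_{k-1})$ be given by Proposition \ref{prop2}. We assign to each history a number $V$, which will turn out to be the limit of $f^\e(t,Z^\e(\HH))$.

Fix a track. A \emph{label} at time $s$ is a map $d:I(s)\to\{0,\dots,k-1,\infty\}$, which gives the depths of the coherent particles; the value $\infty$ means incoherent. Let $d^i$ be the label obtained by setting $d_i=\infty$.

We define numbers $\Psi_s(d)$ backwards in $s$, starting from $\Psi_s=1$ for $s>s_0$. Between nodes,
\begin{equation}\label{psi}
-\frac{d}{ds}\Psi_s(d)=\sum_{i:\,d_i<\infty}\Big(\la[r]'\ra\,\Psi_s(d^i)-\la r_*\ra\,\Psi_s(d)\Big)\;,
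\end{equation}
where the brackets are evaluated at $(s,\zeta_i(s))$. At a node, and at $s_0$, Rules 2-4 transform $d$ into a label $d^+$, and we put
\begin{equation}\label{psijump}
\Psi_{s-}(d)=\Psi_{s+}(d^+)\,\prod r(s,z^{\rm out}_i)\;.
\end{equation}
The product runs over the particles which lose coherence at that moment, and $z_i^{\rm out}$ is the state in which they leave. Note that $\Psi_s$ depends only on the part of the track later than $s$.

For a history stopped at $t=T-s$, let $d$ be the label reached by the limit flow and let $z_i$ be its final states. We set
\begin{equation}\label{V1}
V(\HH,t)=\Psi_s(d)\prod_{i\ {\rm incoherent}}r(s,z_i)\;.
\end{equation}
For a history stopped at $t=T+s$ we set
\begin{equation}\label{V2}
V(\HH,t)=\sum_d\Psi_s(d)\prod_{i\in I(s)}\pi_{d_i}\big(s,\zeta_i(s)\big)\;,\qquad\pi_n=u_n-u_{n-1}\;,\quad\pi_\infty=h\;.
\end{equation}
The two definitions agree at $s=0$, by the initial conditions for $u_n$ and $h$.

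Let us show that, if the final configuration has $n$ particles with velocities $v_i$, then
\begin{equation}\label{Vbound}
0\leq V\leq C^n\prod_{i=1}^n m_\beta(v_i)\;.
\end{equation}
Eq.\,\eqref{psi} acts separately on each particle, so it can be solved on each segment of the track between consecutive nodes of that particle. There are two terms. Either the particle stays coherent, with the factor $\exp(-\int\la r_*\ra)\leq1$. Or it becomes incoherent, with the factor $\int e^{-\int\la r_*\ra}\la[r]'\ra$. By Duhamel's formula for $r$, the latter is at most the value of $r$ at the beginning of the segment.

There are at most $2|I(s)|$ segments after time $s$. Hence $\Psi_s(d)$ is a sum of at most $4^{|I(s)|}$ nonnegative terms. Each is bounded by a product of values of $r$, one for each coherent particle, taken when it loses coherence. The collisions of Rule 2 conserve energy, and $r\leq Cm_\beta$. This gives \eqref{Vbound}.

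Next we check that $V$ satisfies a hierarchy. Let $t<t'$ lie in the same stage, and let $\HH$ be stopped at $t'$ and continued down to $t$ without creations. We claim that
\begin{equation}\label{hier}
V(\HH,t')=V(\HH,t)+\int d\Lambda_1\ b_1\,V(\HH_1,t_1)\;,
\end{equation}
where $\HH_1$ is $\HH$ with one more creation at $t_1\in(t,t')$, stopped just below it. For a given parent, the integral with weight $b_1$ over the parameters of the child is $\la\text{gain value}-\text{loss value}\ra$.

In the first stage, \eqref{V1} is continuous across the nodes and across $s_0$, by \eqref{psijump}. An incoherent particle contributes to $-dV/ds$ through $-Dr=\la[r]'-[r]\ra$, and a coherent particle through \eqref{psi}. By Rule 1 these are exactly the creation terms in \eqref{hier}.

In the second stage, fix $i$ and the labels of the other particles. Write $\Psi_n$ and $\Psi_\infty$ for the values of $\Psi_s$ when $d_i=n$ and $d_i=\infty$. By \eqref{psi}, particle $i$ contributes to $dV/ds$ the quantity
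\begin{equation}\label{lhs}
\sum_{n=0}^{k-1}\big(D\pi_n+\la r_*\ra\,\pi_n\big)\Psi_n+\big(Dh-u\,\la[r]'\ra\big)\Psi_\infty\;,
\end{equation}
times the factors $\pi$ of the other particles.

Now insert a node with parent $i$ at time $s$. We sum over the labels of the incoming pair and apply \eqref{psijump}. A gain node, whose incoming velocities are $v',v'_*$, gives
$$
\sum_{n=0}^{k-1}\big([u_{n-1}]'-[u_{n-2}]'\big)\,r_*\,\Psi_n
+\big([u]'-[u_{k-2}]'\big)\,[r]\,\Psi_\infty+\big([F]'-[ur]'\big)\,\Psi_\infty\;.
$$
The first term comes from a collision after which the parent has depth $n$. The second comes from a collision after which it is incoherent. The third comes from Rule 3.

A loss node, whose incoming velocities are $v,v_*$, gives
$$
[u]\,[r]'\,\Psi_\infty+\sum_{n=0}^{k-1}\pi_n\,h_*\,\Psi_n+h\,F_*\,\Psi_\infty\;.
$$
Here, respectively, both particles are coherent, only the parent is, or the parent is not.

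Subtract the two expressions, apply $\la\cdot\ra$, and compare with \eqref{lhs}. The coefficients of $\Psi_n$ agree by \eqref{Eu}, and those of $\Psi_\infty$ agree by \eqref{Eh}. This proves \eqref{hier}.

Choose $\tau$ so that $C_1\tau\leq1/2$ in \eqref{lanf}, for the constants of both \eqref{apriori} and \eqref{Vbound}. If $t'-t\leq\tau$, we can iterate \eqref{hier}, and the remainder tends to zero. Therefore
\begin{equation}\label{Vtree}
V(\HH,t')=\sum_{m\geq0}\int d\Lambda_m\prod_{j=1}^mb_j\ V(\HH_m,t)\;,
\end{equation}
where $\HH_m$ extends $\HH$ down to $t$ with $m$ creations.

\subsection{Convergence}

Divide $[0,T]$ and $[T,T+s_0]$ into intervals of length at most $\tau$. We show, by induction on the division points $t$, that
\begin{equation}\label{claim}
f^\e\big(t,Z^\e(\HH)\big)\ \longrightarrow\ V(\HH,t)\qquad\text{for almost every history stopped at }t\;.
\end{equation}
The original signs of the velocities are restored in the argument of $f^\e$.

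At $t=0$, \eqref{V1} is the product of the values of $f_0$ at the final states. So \eqref{claim} follows from \eqref{init}, the continuity of $f_0$ and Proposition \ref{prop3}.

Assume \eqref{claim} at $t$, and let $t'$ be the next point in the same stage. For almost every $\HH$ stopped at $t'$, expand $f^\e(t',Z^\e(\HH))$ by \eqref{tree}. By the inductive hypothesis, Proposition \ref{prop3} and Fubini's theorem, each integrand converges almost everywhere to the corresponding one in \eqref{Vtree}. For fixed $m$, \eqref{apriori} bounds it by a polynomial in the $|\hat v_j|$ times $\prod m_\beta(\hat v_j)$. This bound is uniform in $\e$, because the energy of $Z^\e(\HH)$ converges. The sum over $m$ converges uniformly by \eqref{lanf}. Dominated convergence gives \eqref{claim} at $t'$.

The passage from $T^-$ to $T^+$ follows in the same way from \eqref{jump}, since $V$ does not depend on $\Xi$ and $\rho\to1$.

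At $t=T+s_0$ a history consists of its roots alone, and \eqref{V2} reduces to
$$
\prod_i\,(ur+h)(s_0,z_i)=\prod_iF(s_0,z_i)\;.
$$
By \eqref{apriori} the convergence also holds in $L^1$. The cases of one and two roots give the mean and the variance of the empirical measure. We have thus established our first result.

\begin{thm}\label{thm1}
Let $k\geq0$ be an integer and $\e^{k+1}\ll\delta\ll\e^k$. Assume (A) or (B), and let $F$ be the solution of \eqref{EF}-\eqref{Eu} given by Proposition \ref{prop2}. Then, for all $s\in(0,T]$ and $n\geq1$,
$$
f_n^\e(T+s)\longrightarrow F(s)^{\otimes n}\qquad\text{in }L^1\;.
$$
Moreover, for every bounded measurable $\phi$,
$$
\e^2\sum_i\phi\big(z_i(T+s)\big)\longrightarrow\int F(s)\,\phi\qquad\text{in probability.}
$$
\end{thm}

\noindent{\bf Remark 1\ \ } If $\delta$ vanishes faster than every power of $\e$, Rule 2 applies with no restriction on the depth. The proof then works with a single coherent label, $u\equiv1$ and $h\equiv0$. The limit is the perfect echo $r$.

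\medskip
\noindent{\bf Remark 2\ \ } Assumptions (A) and (B) were used only to obtain $f$ and Propositions \ref{prop1} and \ref{prop2}. The theorem holds whenever these bounds are available.

\medskip

In contrast with Remark 1, an error of polynomial size is always visible at the macroscopic level.

\begin{cor}\label{cor1}
In the setting of Theorem \ref{thm1}, suppose also that $f_0\geq c\,m_{\beta'}$ for some $c,\beta'>0$. If $F=r$ on an interval $[0,s_1]$, then $[f]'=[f]$ almost everywhere for $t\in[T-s_1,T]$. That is, the gas was in local equilibrium during that time.
\end{cor}

To see this, note that $r\geq e^{-C(1+|v|^2)}$ by Duhamel's formula. By \eqref{Eu},
$$
D(1-u_n)+\la r_*\ra(1-u_n)\geq\big\la r_*(1-[u_{n-1}]')\big\ra\;,
$$
so by induction $u<1$ for $s>0$. If $F=r$, then \eqref{EF} reads $\la G\,([r]'-[r])\ra=0$, with $G=2-[u]-[u]'>0$. The weight $G$ has all the symmetries of the collision kernel. Multiplying by $\log r$ and integrating, as in the $H$-theorem, we get
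$$
\int dz\,\Big\la G\,\big([r]'-[r]\big)\log\frac{[r]'}{[r]}\Big\ra=0\;.
$$
This forces $[r]'=[r]$.

\section{Lifetime of the echo}\label{sec4}

We now consider case (B) with two colours and $k\geq1$. The first colour has initial density $\varphi M$, where $\varphi(x,v)$ is continuous and $0\leq\varphi\leq1$. In this section $f,r,h,F$ denote the components of that colour, and $\la\cdot\ra$ contains no sum over colours. We put $\bar\varphi=\int\varphi M\,dx\,dv$.

\subsection{The front speed}

On $L^2(M\,dv)$, with scalar product $(\cdot,\cdot)$, define
$$
K\psi=\la M_*(\psi'+\psi'_*)\ra\;,\qquad K_1\psi=\la M_*\psi_*\ra\;.
$$
These operators are self-adjoint, compact and positivity preserving \cite[Chapter 7]{CIP}. The mean collision frequency is $\bar\nu=(\nu,1)=4\sqrt\pi$. We need two inequalities, in the sense of quadratic forms:
\begin{equation}\label{Kineq}
0\leq K\leq2\sqrt2\,\bar\nu\;,\qquad K_1\leq\tfrac12K\;.
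\end{equation}

For the upper bound on $K$, write the integration variable as $v+\ell\,n$, with $\ell>0$ and $n\in S^2$, and set $\alpha=v\cdot n$. The operator $M^{1/2}KM^{-1/2}$ on $L^2(dv)$ has the classical symmetric kernel
$$
\sqrt{2/\pi}\ \ell^{-1}\exp\Big(-\frac{\alpha^2+(\alpha+\ell)^2}4\Big)\;.
$$
Symmetrizing in $n\to-n$, its integral is
$$
\sqrt{2/\pi}\int_{S^2}dn\ e^{-\alpha^2/2}\int_0^\infty d\ell\ \ell\,e^{-\ell^2/4}\cosh\frac{\alpha\ell}2\;.
$$
The inner integral equals $2\sum_j\alpha^{2j}j!/(2j)!\leq2e^{\alpha^2/2}$. By Schur's test, $\|K\|\leq8\sqrt{2\pi}=2\sqrt2\,\bar\nu$.

For the other bounds, let $\mathbb E$ refer to the probability measure
$$
\bar\nu^{-1}\big((v-v_*)\cdot\om\big)_+MM_*\,dv\,dv_*\,d\om\;.
$$
In three dimensions the scattering is isotropic. Given $v+v_*$ and $|v-v_*|$, the directions of $v-v_*$ and $v'-v'_*$ are independent and uniform. If $\bar\psi$ denotes the corresponding conditional expectation of $\psi(v)$, then
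$$
(\psi,K\psi)=2\bar\nu\,\mathbb E\,\bar\psi^2\geq2\bar\nu\,(\mathbb E\,\psi)^2=2(\nu,\psi)^2/\bar\nu\;.
$$
The kernel $|v-v_*|$ is conditionally negative definite, so the form of $K_1$ is nonpositive on a hyperplane. Since $(1,K_11)=\bar\nu>0$, the form is also nonpositive on the $K_1$-orthogonal complement of the constants. As $K_11=\nu$, this gives $(\psi,K_1\psi)\leq(\nu,\psi)^2/\bar\nu$, and \eqref{Kineq} is proved.

For $\gamma\geq0$, let $\lambda(\gamma)$ be the top of the spectrum of $e^\gamma K-\nu$, and define
\begin{equation}\label{w}
w=\min_{\gamma>0}\frac{\lambda(\gamma)}{\gamma}\;.
\end{equation}
Testing with constants gives $\lambda(\gamma)\geq(2e^\gamma-1)\bar\nu>0$. The operator $K$ is compact and has a positive kernel. Hence $\lambda(\gamma)$ is a simple isolated eigenvalue, analytic in $\gamma$, with a positive normalized eigenfunction $\psi_\gamma$. Moreover
$$
\lambda'(\gamma)=e^\gamma(\psi_\gamma,K\psi_\gamma)=\big(\psi_\gamma,(\lambda+\nu)\psi_\gamma\big)>0\;.
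$$
As a supremum of affine functions of $e^\gamma$, $\lambda$ is convex in $e^\gamma$, and so $\lambda''\geq\lambda'>0$. Thus $J=\lambda-\gamma\lambda'$ is strictly decreasing. The minimum in \eqref{w} is attained at its unique zero $\gamma_*$, and $w=\lambda'(\gamma_*)$. By \eqref{Kineq},
$$
J(\log\tfrac32)\geq\big(2-3\sqrt2\,\log\tfrac32\big)\,\bar\nu>0\;.
$$
Consequently
\begin{equation}\label{gap}
\tfrac32\,e^{-\gamma_*}<1\;.
\end{equation}

\subsection{Survival of the echo}

Set $p_n=1-u_n$, so that $p_{-1}=1$ and $p_n(0)=0$ for $n\geq0$. Eq.\,\eqref{Equ} gives
$$
\partial_sp_n+\nu p_n=\big\la M_*(1-[u_{n-1}]')\big\ra+u_n\,K_1p_{k-1}\leq Kp_{n-1}+K_1p_{k-1}\;.
$$
Take $\lambda=\lambda(\gamma_*)=w\gamma_*$ and define
$$
y_n=(\lambda+\nu)^{1/2}\int_0^\infty ds\,e^{-\lambda s}p_n(s)\;,\qquad A=(\lambda+\nu)^{-1/2}K(\lambda+\nu)^{-1/2}\;.
$$
Define $A_1$ in the same way from $K_1$. As forms, $0\leq A\leq e^{-\gamma_*}$ and $A_1\leq A/2$. Pointwise,
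$$
0\leq y_n\leq Ay_{n-1}+A_1y_{k-1}\;.
$$
Iterating in $n$, we obtain
$$
y_{k-1}\leq A^ky_{-1}+y\;,\qquad y=(1-A)^{-1}A_1y_{k-1}\geq0\;.
$$
Therefore $(1-A-A_1)\,y\leq A_1A^ky_{-1}$ pointwise. Taking the scalar product with $y$,
$$
\big(1-\tfrac32e^{-\gamma_*}\big)\|y\|\leq\|A_1\|\,\|y_{-1}\|\,e^{-\gamma_*k}\;.
$$
By \eqref{gap}, $\|y_{k-1}\|\leq Ce^{-\gamma_*k}$, with $C$ independent of $k$. Since $p_{k-1}$ is nondecreasing in $s$,
$$
\int(1-u(T))\,M\,dv\leq Ce^{\lambda T}\|y_{k-1}\|\leq Ce^{-\gamma_*(k-wT)}\;.
$$
Finally $F-r=h-(1-u)r$, and both terms lie between $0$ and $(1-u)M$. Hence
\begin{equation}\label{surv}
\|F(T)-r(T)\|_{L^1}\leq Ce^{-\gamma_*(k-wT)}\;.
\end{equation}

\subsection{Loss of the echo}

Consider the following branching process. An individual of velocity $v$ lives for an exponential time of rate $\nu(v)$. It is then replaced by two individuals of velocities $v',v'_*$, where $(v_*,\om)$ has density $((v-v_*)\cdot\om)_+M_*/\nu(v)$. Let $H_s$ be the largest generation born by time $s$.

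The probabilities $c_n(s,v)=\mathbb P_v(H_s\leq n)$ solve
$$
\partial_sc_n+\nu c_n=\la M_*[c_{n-1}]'\ra\;,\qquad c_n(0)=1\;,\qquad c_{-1}=0\;.
$$
By \eqref{Equ}, $u_n$ satisfies the same relation with $\leq$ in place of $=$. So $u_n\leq c_n$, by induction on $n$. We prove that
\begin{equation}\label{speed}
\liminf_{s\to\infty}H_s/s\geq w\qquad\text{almost surely, for almost every }v\;.
\end{equation}
The method is the classical one for first-birth problems \cite{Ki,Bi}.

Fix $0<c<w$, and choose $\gamma<\gamma_*$ with $\lambda'(\gamma)>c$. Then $J(\gamma)>0$. Write $\lambda=\lambda(\gamma)$ and $\psi=\psi_\gamma$. Let $(W_s)$ be the Markov process which jumps from $v$ to $d\tilde v$ at rate $e^\gamma K(v,d\tilde v)\psi(\tilde v)/\psi(v)$, and let $N_s$ count its jumps. Its total jump rate is $\lambda+\nu(v)$. It is reversible and ergodic for the measure $\psi^2M$, under which the mean rate is $\lambda'(\gamma)$. Thus $N_s/s\to\lambda'(\gamma)$.

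Expanding in the number of jumps gives, for any $G\geq0$,
$$
\mathbb E_v\sum_{\text{alive at }s}G(\text{generation},\text{velocity})=e^{\lambda s}\,\psi(v)\ \mathbb E_v\Big(\frac{e^{-\gamma N_s}\,G(N_s,W_s)}{\psi(W_s)}\Big)\;.
$$
Choose $R$ so that $E=\{|v|\leq R,\ \psi\leq R\}$ has $\psi^2M$-measure larger than $2/3$. Let $\mathcal N_L$ count the individuals alive at time $L$ with velocity in $E$ and generation at least $cL$. For small $\kappa>0$ and $L\to\infty$,
$$
\int_Edv\,M(v)\,\mathbb E_v\,\mathcal N_L\geq R^{-2}\,e^{(J(\gamma)-\gamma\kappa)L}\,\big(\tfrac13-o(1)\big)\longrightarrow\infty\;.
$$

Let $M_E$ be $M$ conditioned on $E$. The kernel of $K$ is bounded below on $E\times E$. Hence, starting from any $v\in E$, the velocity found after unit time along the line of first children has a law dominating $c_0M_E$, with $c_0>0$ independent of $v$. Each individual counted by $\mathcal N_L$ can therefore be given, independently with probability $c_0$, a selected descendant at time $L+1$ whose velocity has law $M_E$.

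Starting from $M_E$ and repeating the selection, we obtain a Galton-Watson process. Its mean exceeds one when $L$ is large. On the event of its survival, $\liminf H_s/s\geq cL/(L+1)$.

Thus $q(v)=\mathbb P_v\big(\liminf H_s/s<cL/(L+1)\big)$ is smaller than one on a set of positive measure. If this event occurs for an individual, it occurs for both its children. So $\nu q\leq\la M_*[q]'\ra$. Integrating against $M$ and using the invariance of the collision measure, we get
$$
\int dv\,dv_*\,|v-v_*|\,MM_*\ q\,(1-q_*)\leq0\;.
$$
Hence $q=0$ almost everywhere. Letting $L\to\infty$ and $c\to w$ proves \eqref{speed}. In particular, for every $\theta>1$,
\begin{equation}\label{udies}
\int u(\theta k/w,v)\,M(v)\,dv\longrightarrow0\qquad\text{as }k\to\infty\;.
\end{equation}

It remains to show that nothing else survives of the pattern. We use the ergodicity of the linear Boltzmann equation for hard spheres on the torus \cite[Theorem 1.1]{CCEY}: there are $C,\kappa>0$ such that
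$$
\int dx\,dv\,(1+|v|^2)\,|f(t)-\bar\varphi M|\leq Ce^{-\kappa t}\;.
$$
Put $\chi=r-\bar\varphi M$, so that $|\chi|\leq M$. Eq.\,\eqref{Elin} is linear in $r$, and for $r=M$ its solution is $(1-u)M$. Therefore
$$
F(T)-\bar\varphi M=u(T)\,\chi(T)+\int_0^Tds\ e^{(T-s)\LL}\,S[\chi(s)]\;.
$$
The semigroup $e^{s\LL}$ is positive and conserves mass. Split the integral at a time $s_1<T$.

For $s>s_1$ we use $|S[\chi]|\leq S[M]$, together with the mass balance
$$
\int_{s_1}^Tds\,\|S[M]\|_{L^1}=\int\big(u(s_1)-u(T)\big)M\,dv\;.
$$
For $s<s_1$ we use
$$
\|S[\chi(s)]\|_{L^1}\leq3\,\|\nu\chi(s)\|_{L^1}\leq Ce^{-\kappa(T-s)}\;.
$$
Altogether,
$$
\|F(T)-\bar\varphi M\|_{L^1}\leq\int u(s_1)\,M\,dv+Ce^{-\kappa(T-s_1)}\;.
$$
Suppose that $\liminf wT/k>1$ as $k\to\infty$. Take $s_1=\theta k/w$, with $\theta$ strictly between $1$ and that lower limit. Both terms then vanish, the first by \eqref{udies}. Together with \eqref{surv} and Theorem \ref{thm1}, this yields the second result of the paper.

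\begin{thm}\label{thm2}
Let the gas be in equilibrium, and colour each particle at time zero, independently, with probability $\varphi(x,v)$. For $\e^{k+1}\ll\delta\ll\e^k$ with $k\geq1$, let $F_{k,T}$ be the Boltzmann-Grad limit of the density of coloured particles at time $2T$. Let $w$ be defined by \eqref{w}.
\begin{itemize}
\item[(i)] There are absolute constants $C,\gamma_*>0$ such that, for all $k$ and $T$,
$$
\big\|F_{k,T}-\varphi(x,-v)\,M\big\|_{L^1}\leq C\,e^{-\gamma_*(k-wT)}\;.
$$
\item[(ii)] If $k\to\infty$ and $\liminf wT/k>1$, then
$$
\big\|F_{k,T}-\bar\varphi\,M\big\|_{L^1}\longrightarrow0\;.
$$
\end{itemize}
\end{thm}

\noindent{\bf Remark 3\ \ } From $\lambda(\gamma)\geq(2e^\gamma-1)\bar\nu$ we get $w>4.3\,\bar\nu$. Counting one factor $\e^{-1}$ per collision along a single trajectory would suggest a lifetime of $k$ mean free times. The true lifetime is less than a quarter of that, because errors are passed on along the fastest chain of collisions.

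\end{document}
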